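\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}

\title{No fixed number of stabilizations inverts\\ all decomposable concordances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decomposable Lagrangian concordance can be inverted once its ends are stabilized often enough. We prove that no fixed number of stabilizations suffices. For each $n$ we give a decomposable concordance from the max-tb unknot whose inversion requires $n$ stabilizations of each sign, and is possible with $n$ of either sign and $2n$ of the other. The lower bound comes from a Bennequin-type inequality that survives stabilization. The upper bound comes from an explicit inversion of concordances with a single $1$-handle.
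\end{abstract}

\section{Introduction}

Lagrangian concordance is a directed relation: the max-tb unknot $\Upsilon$ is concordant to a Legendrian $m(9_{46})$ knot, but not conversely \cite{Ch}. The usual obstructions, such as augmentations and rulings \cite{CNS}, are lost under stabilization. Write $S^{a,b}=S_+^aS_-^b$. Using the approximation theorem of \cite{DR}, Dimitroglou Rizell and Golovko showed that a decomposable concordance $\Lambda_-\prec\Lambda_+$ always has an inverse $S^{a,b}\Lambda_+\prec S^{a,b}\Lambda_-$ for some large $a$ and $b$ \cite{DRG1,DRG2}. Guadagni \cite{Gua} then inverted the $m(9_{46})$ concordance explicitly with five stabilizations, and asked how many positive and negative stabilizations an inversion needs.

One might expect the answer to be a constant. In higher dimensions a single stabilization already gives an $h$-principle \cite{EM}, and in dimension three the same stabilizations can serve one connected summand after another. We prove that the number is nevertheless unbounded.

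\begin{thm}\label{thm:main}
For every $n\geq1$ there is a decomposable concordance $\Upsilon\prec\Lambda_n$ such that a Lagrangian concordance
$$S^{a,b}\Lambda_n\prec S^{a,b}\Upsilon$$
\begin{enumerate}
\item does not exist if $\min(a,b)<n$;
\item exists if $\min(a,b)\geq n$ and $\max(a,b)\geq 2n$.
\end{enumerate}
\end{thm}

So the least number of positive stabilizations needed is exactly $n$, and the same holds for negative ones. In particular, the number of stabilizations in the approximation theorem of \cite{DR} has no universal bound. Smoothly, $\Lambda_n$ is a connected sum of two $(n,1)$-cables of $m(10_{140})$. The unknot plays no special role:

\begin{thm}\label{thm:any}
For every Legendrian knot $\Lambda$ and every $n$ there is a decomposable concordance $\Lambda\prec\Lambda'$ such that $S^{a,b}\Lambda'\not\prec S^{a,b}\Lambda$ whenever $\min(a,b)<n$.
\end{thm}

The lower bounds rest on an obstruction that applies to arbitrarily stabilized knots.

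\begin{thm}\label{thm:twist}
Suppose that $\Lambda\prec S^{a,b}\Upsilon$. Let $A$ be a max-tb unknot disjoint from $\Lambda$, with linking number $\pm m$, $m\geq0$. Let $J$ be the knot obtained from $\Lambda$ by a left-handed full twist along $A$. Then
\begin{equation}\label{eq:twist}
\tb(\Lambda)+|\rot(\Lambda)|\leq 2\tau(J)-1+(m-1)(m-2).
\end{equation}
\end{thm}

For an arbitrary $\Lambda$, Plamenevskaya's bound \cite{Pl} gives \eqref{eq:twist} with $m(m-1)$ as its last term. A concordance to an unknot improves this by $2(m-1)$, and cabling makes $m$ large.

The upper bound comes from a count for concordances with one $0$-handle and one $1$-handle, the class for which \cite{Gua} proposes a blueprint.

\begin{thm}\label{thm:band}
Let $\Lambda_+$ be obtained from $\Lambda_-$ by a $0$-handle with boundary $U_0$, followed by a $1$-handle along a Legendrian arc $\gamma$ joining $U_0$ to $\Lambda_-$. Suppose that $U_0$ bounds a disk, disjoint from $\Lambda_-$, whose interior meets $\gamma$ transversely in $r\geq1$ points. If
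$$\frac1{a+1}+\frac1{b+1}<\frac1r,$$
then $S^{a,b}\Lambda_+\prec S^{a,b}\Lambda_-$. For instance, $a=b=2r$ suffices.
\end{thm}

Several ideas are borrowed. Mark and Tosun \cite{MT2} showed that a symplectic cobordism to $S^3$ kills the reduced contact invariant, and used an auxiliary knot to detect that invariant; see also \cite{OSS,AK}. Cabling was used to amplify knot Floer obstructions in \cite{HKP,Guth}. The knot $m(10_{140})$ is one of the transversely non-simple examples of \cite{NOT}. Storing area in stabilization loops is an idea of \cite{Lin,DR,Gua}.

\begin{rmk}
The lower bounds exclude concordances in every smooth isotopy class. The constructions assert existence only; we do not track their isotopy class.
\end{rmk}

Two questions are left open:
\begin{itemize}
\item can $\Upsilon\prec\Lambda_n$ be inverted with fewer than $3n$ stabilizations in total?
\item must the number of stabilizations in Theorem \ref{thm:band} grow with $r$?
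\end{itemize}

\section{Preliminaries}

Legendrian knots are oriented and lie in $(\R^3,\alpha=dz-y\,dx)\subset S^3$. The notation $\Lambda_-\prec\Lambda_+$ means that there is a Lagrangian concordance with negative end $\Lambda_-$ and positive end $\Lambda_+$. We write $-\Lambda$ for the reverse of $\Lambda$, $\bar K$ for the mirror of $K$, and $g(K)$ for its Seifert genus.

\subsection{Satellites and cables}

If $\tb(\Lambda)<0$, the \textbf{cable} $\Lambda_{(n)}$ is the Legendrian satellite whose pattern is the positive braid $(\sigma_1\cdots\sigma_{n-1})^{1-n\tb(\Lambda)}$. Smoothly it is the $(n,1)$-cable, and
$$\tb(\Lambda_{(n)})=n\tb(\Lambda)+n-1,\qquad \rot(\Lambda_{(n)})=n\rot(\Lambda).$$
In particular $\Upsilon_{(n)}=\Upsilon$ by the classification of Legendrian unknots \cite{EF}.

\begin{lem}\label{lem:sat}
\begin{enumerate}
\item If $\Lambda\prec\Lambda'$, then $S^{a,b}\Lambda\prec S^{a,b}\Lambda'$, $\Lambda\#\Lambda''\prec\Lambda'\#\Lambda''$, and $\Lambda_{(n)}\prec\Lambda'_{(n)}$. The last two can be taken decomposable if $\Lambda\prec\Lambda'$ is.
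\item $(S_\pm\Lambda)_{(n)}=S_\pm^n(\Lambda_{(n)})$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Satellites preserve concordance \cite[Theorem 2.4]{CNS}. They preserve decomposable concordance when the pattern contains a full twist \cite[Theorem 1.2]{LSYZ}. For a connected sum, keep $\Lambda''$ in a small ball that misses the handles.

2. The pattern used for $S_\pm\Lambda$ has one more full twist. Put half of it next to each cusp of the zigzag. Reidemeister moves turn the $n$-copy of a cusp, together with a half twist, into $n$ nested cusps. The $n$ strands thus acquire disjoint zigzags.
\end{proof}

\subsection{The contact class of Legendrian surgery}

We use Heegaard Floer homology over $\mathbb F=\mathbb Z/2$. For $N>0$ and $\rho\equiv N \pmod 2$, let $\s_\rho$ be the spin$^c$ structure on $S^3_N(K)$ that extends over the trace with $c_1$ evaluating to $\rho$ on the generator. We need the following results.

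\begin{itemize}
\item[(F1)] Let $V$ be the Stein cobordism of a Legendrian surgery from $(Y,\xi)$ to $(Y',\xi')$, viewed as a cobordism from $-Y'$ to $-Y$. Then $F^+_{V,\s}(c^+(\xi'))$ equals $c^+(\xi)$ if $\s$ is the canonical spin$^c$ structure, and vanishes otherwise \cite[Lemma 2.11]{Gh}.
\item[(F2)] Let $Z$ be a cobordism with $b_1(Z)=0$, containing a closed connected surface $S$ of genus $g$ with $\langle c_1(\fu),S\rangle=S\cdot S-2g<0$. Then $F^+_{Z,\fu}$ is an $\mathbb F[U]$-multiple of $F^+_{Z,\fu-PD[S]}$ \cite[Theorem 3.1]{OS2}.
\item[(F3)] A negative definite cobordism with $b_1=0$ between rational homology spheres induces an isomorphism on $HF^\infty$ in each spin$^c$ structure \cite[\S9]{OS1}.
\item[(F4)] For $0\leq i\leq N/2$,
$$d\big(S^3_N(K),\s_{\pm(N-2i)}\big)=\frac{(N-2i)^2-N}{4N}-2V_i(K),$$
where $V_i(K)\geq0$ is an integer \cite{NW}. If $V_i(K)=0$ then $\tau(K)\leq i$ \cite{HW}.
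\end{itemize}

Let $\Lambda$ have knot type $K$, and put $N=1-\tb(\Lambda)$ and $\rho=\rot(\Lambda)$. Throughout this section and the next we assume $\tb(\Lambda)+|\rho|\leq-1$. Let $X$ be the Stein domain obtained by attaching a handle to $B^4$ along $\Lambda$, and let $(Y,\xi)$ be its boundary. Then $-Y=S^3_N(\bar K)$, and we set
$$c(\Lambda)=c^+(\xi)\in HF^+(-Y,\s_\rho).$$
Applying (F1) to $X\setminus B^4$ shows that
\begin{equation}\label{eq:deg}
c(\Lambda)\neq0,\qquad \deg c(\Lambda)=\tfrac14\big(\rho^2/N-1\big).
\end{equation}

\begin{defn}
A class in $HF^+$ is \textbf{divisible} if it lies in the image of $U^k$ for every $k$.
\end{defn}

For a rational homology sphere, the divisible classes are those that come from $HF^\infty$. There is at most one non-zero divisible class in each spin$^c$ structure and degree.

\begin{lem}\label{lem:div}
\begin{enumerate}
\item If $N-|\rho|\geq 2g(K_0)$, every class in $HF^+(S^3_N(\bar K_0),\s_\rho)$ is divisible.
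\item If $\Lambda\prec\Lambda'$ and $\tb(\Lambda')+|\rot(\Lambda')|\leq 1-2g(\Lambda')$, then $c(\Lambda)$ is divisible.
\end{enumerate}
\end{lem}

\begin{proof}
1. In the integer surgery formula \cite{OS3}, this summand involves only the complexes $A^+_s$ with $|s|\geq g(K_0)$. Its homology is therefore a single tower.

2. We follow \cite[Theorem 2.1]{MT2}. Attach a Weinstein handle along $\Lambda'$. Its core and the concordance form a Lagrangian disk, whose boundary is $\Lambda$ on a smaller ball. By the Lagrangian neighborhood theorem, that ball and a thin neighborhood of the disk form a copy of $X$. The complement is a strong symplectic cobordism from $(Y,\xi)$ to the Legendrian surgery on $\Lambda'$.

By Echeverria's theorem \cite{Ech}, such a cobordism induces a $U$-equivariant map on monopole Floer homology that takes the contact class of the top to that of the bottom. The isomorphism between monopole and Heegaard Floer homology is $U$-equivariant and matches contact classes (see \cite[\S2.1]{MT2} for references). Since $c(\Lambda')$ is divisible by part 1, so is $c(\Lambda)$.
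\end{proof}

\section{Obstructions from twisting}\label{sec:twist}

Fix $\Lambda$ as above and a max-tb unknot $A$ disjoint from it, with linking number $\pm m$. Assume $N>m^2$. Let $J$ be the left-handed twist of $K$ along $A$. We will show:

\begin{prop}\label{prop:twist}
If $c(\Lambda)$ is divisible, then \eqref{eq:twist} holds.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Stabilize both ends of the concordance, with the sign of $\rot(\Lambda)$, until $N>m^2$. This does not change $\tb+|\rot|$. Now apply Lemma \ref{lem:div}(2) and Proposition \ref{prop:twist}.
\end{proof}

\subsection{The twisting cobordism}

Let $W$ be the cobordism obtained by attaching a $(-1)$-framed handle to $-Y$ along $A$. The group $H_2(-X\cup W)$ has a basis $\Sigma,E$, given by the two handles, with
$$\Sigma^2=N,\qquad \Sigma\cdot E=m,\qquad E^2=-1.$$
Thus $W$ is negative definite. Blowing down $E$ gives the trace of $N'$-surgery on $\bar J$, where $N'=N+m^2$; its homology is generated by $\Sigma'=\Sigma+mE$. For odd $e$, let $\ft_e$ be the spin$^c$ structure on $-X\cup W$ whose Chern class takes the values $\rho$ on $\Sigma$ and $e$ on $E$. Let
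$$F_e:HF^+(-Y,\s_\rho)\to HF^+(S^3_{N'}(\bar J))$$
be the map induced by $(W,\ft_e)$.

\begin{lem}\label{lem:vanish}
If $|e|\geq3$, then $F_e(c(\Lambda))=0$.
\end{lem}

\begin{proof}
Let $V$ be the Stein cobordism from $(Y,\xi)$ to $(Y',\xi')$ given by Legendrian surgery on $A$, and view $Z=V\cup W$ as a cobordism starting at $-Y'$. Glue the canonical spin$^c$ structure of $V$ to $\ft_e$, and call the result $\fu$. Since $Y$ is a rational homology sphere, (F1) and the composition law give
$$F^+_{Z,\fu}(c^+(\xi'))=F_e(c(\Lambda)).$$

The cores of the two handles form a sphere $S\subset Z$. Their framings are $-2$ and $-1$, so $S\cdot S=-3$. As $\rot(A)=0$, we can orient $S$ so that $\langle c_1(\fu),S\rangle=-|e|$. Add $(|e|-3)/2$ trivial handles to $S$. By (F2), $F^+_{Z,\fu}$ is a multiple of $F^+_{Z,\fu'}$, where $\fu'=\fu-PD[S]$.

Over $\mathbb Q$, the class of $S$ is the sum of a class in $V$ and a class in $W$. The first has square $-2+m^2/N\neq0$. Hence $\fu'$ and $\fu$ differ on $V$, and (F1) gives $F^+_{Z,\fu'}(c^+(\xi'))=0$.
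\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twist}]
Choose $e=\pm3$ so that $|\langle c_1(\ft_e),\Sigma'\rangle|=|\rho|+3m$. Define $i$ by $N'-2i=|\rho|+3m$, that is,
$$2i=(m-1)(m-2)-1-\tb(\Lambda)-|\rho|.$$
Then $0\leq i\leq N'/2$. Computing $c_1(\ft_e)^2$ in two ways gives
$$\rho^2/N+c_1(\ft_e|_W)^2=(N'-2i)^2/N'-9.$$
The map $F_e$ has degree $\frac14(c_1(\ft_e|_W)^2+1)$. By \eqref{eq:deg}, it sends $c(\Lambda)$ to degree
$$\delta=\frac{(N'-2i)^2-N'}{4N'}-2.$$

The class $c(\Lambda)$ is non-zero and divisible, so it comes from a generator of $HF^\infty(-Y,\s_\rho)$. By (F3), $F_e(c(\Lambda))$ is the image of the generator of $HF^\infty$ in degree $\delta$. This image vanishes by Lemma \ref{lem:vanish}, so $\delta$ is smaller than the $d$-invariant. By (F4) this means $V_i(\bar J)=0$. Hence $-\tau(J)=\tau(\bar J)\leq i$, which is \eqref{eq:twist}.
\end{proof}

\subsection{Twisting with linking number zero}

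There are two contact $(+2)$-surgeries on $A$. Each returns the standard $S^3$ and adds a parallel zigzag, of one sign or the other, to the strands passing through $A$ \cite[Lemma 8.1]{Keg}. Call the resulting knots $\Lambda^+$ and $\Lambda^-$. If $m=0$, they have the same $\tb$ and $\rot$ as $\Lambda$.

\begin{prop}\label{prop:zero}
Let $m=0$. Suppose that in the $0$-surgery on $A$, the knot $K$ is isotopic to a knot $K_0$ contained in a ball, with $\tb(\Lambda)+|\rho|\leq1-2g(K_0)$. If $c(\Lambda^+)$ and $c(\Lambda^-)$ are divisible, then so is $c(\Lambda)$.
\end{prop}

\begin{proof}
The knot $A$ is null-homologous in $Y$, with $\tb=-1$ and $\rot=0$. We use naturality under positive contact surgery \cite[Theorem 1.1]{MT1}, in the form without sign ambiguity due to Wan \cite{Wan}. It says that the surgery with the negative stabilization has contact class $F_e(c(\Lambda))$, where $e=\rot(A)+1=1$. Reversing the orientation of $A$ exchanges the two surgeries and changes the sign of $E$. So $F_{1}(c(\Lambda))$ and $F_{-1}(c(\Lambda))$ are $c(\Lambda^+)$ and $c(\Lambda^-)$, in some order.

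These two classes are non-zero and divisible, and they lie in the same spin$^c$ structure and degree. They are therefore equal. With Lemma \ref{lem:vanish}, this gives $\sum_eF_e(c(\Lambda))=0$.

By the surgery exact triangle, $c(\Lambda)$ is then in the image of $HF^+$ of the $0$-surgery on $A$ in $-Y$. That manifold is $S^3_N(\bar K_0)\#(S^1\times S^2)$. Only its torsion spin$^c$ structures carry Floer homology, and the one that is spin$^c$ cobordant to $\s_\rho$ restricts to $\s_\rho$ on the first summand. Every class in this group is divisible, by Lemma \ref{lem:div}(1) and the connected sum formula.
\end{proof}

\section{Inverting a single $1$-handle}

This section proves Theorem \ref{thm:band}. We retract the band along $\gamma$ while holding $U_0$ open. The retracting band has to carry as much area as $U_0$ encloses, and yet pass $r$ times through $U_0$. Stabilizations allow us to coil this area up. We write the symplectization as $(0,\infty)_s\times\R^3$ with the form $d(s\alpha)$.

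\subsection{Standard position}

Let $h(x)=(1-x^2)^{3/2}$. The unknot $j^1(\pm h)$ bounds the disk
$$D_0=\{(x,-3xw,(1-x^2)w): x^2+w^2\leq1\}.$$
In the coordinates $(x',y',z')=(y,-x,z-xy)$ we have $\alpha=dz'-y'dx'$. The contact vector field $\partial_{x'}$ is transverse to $D_0$, with dividing set $\{x=0\}$.

\begin{lem}\label{lem:position}
After a Legendrian isotopy of the graph $\Lambda_-\cup U_0\cup\gamma$, there is a Darboux chart containing $D_0$ in which:
\begin{itemize}
\item $U_0=\partial D_0$, and $\gamma$ leaves its right cusp along the $x$-axis;
\item the rest of the graph consists of $r$ \textbf{passes} $\{y'=0,\ z'=z_i\}$, where $-1<z_1<\dots<z_r<1$.
\end{itemize}
The chart can be made arbitrarily long in the $x'$-direction.
\end{lem}

\begin{proof}
We use convex surface theory \cite{Gi,Ho}. Identify a neighborhood of $U_0$ and the end of $\gamma$ with the model. The given disk $D$ and the disk $D_0$ both induce the Seifert framing. So we can rotate $D$ about $U_0$ until the two agree near $U_0$, without creating new intersections with $\gamma$. Perturb the interior of $D$ to make it convex. Its dividing set is a single arc.

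Let $v$ be a contact vector field transverse to $D$. We can make $\gamma$ an orbit of $v$ near each of the $r$ intersection points, as follows. Generically these points lie on distinct leaves of the characteristic foliation, and each of these leaves crosses the dividing set. A contact Hamiltonian vanishing on $D$ slides each point along its leaf to the dividing set. There, in coordinates with $v=\partial_{x'}$ and $D=\{x'=0\}$, the arc is the $1$-jet of a function with a critical point at $0$. A $C^1$-small change makes this function constant near $0$.

By Giroux flexibility we can now replace $D$ by a graph over it in the direction of $v$, unchanged near $U_0$, with the same characteristic foliation as $D_0$. The new disk still meets $\gamma$ in $r$ points, and it has a neighborhood contactomorphic to a neighborhood of $D_0$. Repeat the previous paragraph with $v=\partial_{x'}$. Finally, cutting off $v$ identifies a thin invariant neighborhood with an arbitrarily long one.
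\end{proof}

Choose a contact form on $\R^3$ that is standard in this chart and in a chart around the other end of $\gamma$, where $\Lambda_-$ has a cusp facing $\gamma$. Let $\kappa(x')\in[0,1]$ be a slowly varying function that vanishes for $|x'|\leq2$ and equals $1$ near the ends of the chart. Replace the $i$-th pass by $j^1(z_i\kappa)$, and prolong $\gamma$ along the $x$-axis to the left cusp of $U_0$. This gives an immersed Legendrian arc $\gamma_0$, which we orient towards $\Lambda_-$. It first runs through the origin along the $x$-axis, and later makes $r$ passes that overlap where $\kappa=0$.

Extend $\gamma_0$ to a strict contact immersion $\iota$ of a neighborhood of the zero section in the $1$-jet space of an interval. Take $\iota$ to be the identity along the $x$-axis. Along the $i$-th pass, up to a translation in $x$, take it to be
$$(x,y,z)\mapsto(x',y',z')=\big(\pm x,\ \pm y+z_i\kappa'(x'),\ z+z_i\kappa(x')\big).$$

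Let $I_1<\dots<I_r$ be the open unit intervals that subdivide $(-r/2,r/2)$. Suppose that two functions $z_-<z_+$ meet in a cusp at the start of $\gamma_0$ and satisfy
\begin{equation}\label{eq:legs}
z_-<-\tfrac r2,\quad z_+>\tfrac r2\ \text{ at the origin},\qquad z_\pm\in I_i\ \text{ along the $i$-th pass}.
\end{equation}
For small $\varepsilon$, join the two arcs $\iota(j^1(\varepsilon z_\pm))$ to the two branches of the cusp of $\Lambda_-$. The resulting knot is Legendrian isotopic to $\Lambda_+$. Indeed, we can interpolate linearly between the heights of the strands in the two knots, and this never changes their order in the chart.

\subsection{Slices and areas}

\begin{defn}
A \textbf{slice} is an immersed arc in the half-plane $\{(s,z):s>0\}$ with $\int z\,ds=0$, whose two ends are horizontal rays running to $s=0$ at distinct heights. The \textbf{action} of a crossing is $|\int z\,ds|$ over the loop that it cuts off.
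\end{defn}

A family of slices, parametrized by $x$, defines a Lagrangian immersion. Let $f$ be the primitive of $z\,ds$ along each slice that vanishes at $s=0$, and define $y$ by $df=z\,ds+sy\,dx$. Then $s\alpha=d(sz-f)$. Near $s=0$ the surface is the cylinder over $j^1(z_\pm)$, where $z_\pm(x)$ are the heights of the ends. At a transverse crossing, the $x$-derivative of the action is, up to sign, the difference between the two values of $sy$. So the surface is embedded if all actions have positive derivative.

We use slices with a single diagram $\mathcal D$. It is a figure eight whose first lobe is open towards $s=0$. Inside the first lobe is a chain of $a$ nested loops, and inside the second is a chain of $b$ nested loops. Resolving the crossings gives two oppositely oriented families of nested disks, with areas
$$u_0>\dots>u_a>0,\qquad v_0>\dots>v_b>0,\qquad R:=\textstyle\sum u_i=\sum v_j.$$
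These \textbf{area vectors} form a convex cone. The actions are linear functions on it, namely $R$ and the sums $u_i+\dots+u_a$ and $v_j+\dots+v_b$ for $i,j\geq1$.

Any two slices with diagram $\mathcal D$ are isotopic, and Moser's argument corrects the areas along an isotopy. So every smooth path of area vectors is realized by a family of slices, and the family can be prescribed over finitely many disjoint intervals. In the same way:
\begin{itemize}
\item if $u_0-u_1>r$, the area vector is realized by a \textbf{wide} slice, which avoids the rectangle $(0,1]\times[-r/2,r/2]$ and has one end on each side of it;
\item if $u_0+v_0<1$, then for each $i$ it is realized by a \textbf{narrow} slice, which lies in $(0,1)\times I_i$.
\end{itemize}

\subsection{Constructing the concordance}

\begin{proof}[Proof of Theorem \ref{thm:band}]
\emph{Step 1: retracting a cusp.} Let $\psi(s)$ be non-decreasing, equal to $0$ exactly for $s\leq1$, equal to $1$ for large $s$, and with $\psi''>0$ where $0<\psi\leq3/4$. Let $\chi(x)$ be non-increasing, equal to $1$ for $x\leq2$ and to $0$ for $x\geq3$. The two-valued function
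$$f=\pm s\,\big(x-\psi(s)\chi(x)\big)^{3/2}$$
defines a smooth Lagrangian surface by $z=\partial_sf$ and $sy=\partial_xf$. It is embedded, because $y$ has opposite signs on the two sheets. It is cylindrical for $s\leq1$, for large $s$, and for $x\geq3$. Near $x=1/2$ its slices are
$$z=\pm\sqrt{x-\psi}\,\big(x-\psi-\tfrac32s\psi'\big).$$
These are figure eights, and the action of the crossing has positive derivative.

\emph{Step 2: stabilizing.} In the interior of the domain of the upper sheet, choose two disjoint strips in $\{x<2\}$ that run from $s=0$ to $s=\infty$. Each crosses $x=1/2$ once, one in each lobe. Give them coordinates $(t,\nu)\in(0,\infty)\times[-1,1]$ with the following properties. At both ends, $t=s$ and $\nu$ is an increasing function of $x$. Near $x=1/2$, $t$ is an increasing function of $x$ and $\nu$ is a function of $s$.

Let $Z_1,Z_2$ be the fronts of embedded Legendrian arcs in $J^1[-1,1]$ that agree with the zero section near its ends. We take their Lagrangian projections to be chains of $a$ and $b$ nested loops, on opposite sides of the arc. They are thus $a$-fold and $b$-fold stabilizations of opposite signs. Add $\delta\,t\,Z_k(\nu)$ to $f$ on the $k$-th strip.

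A double point within a strip would give a double point of the Legendrian $Z_k$. For small $\delta$, the coordinate $y$ stays positive on the strips, so they miss the lower sheet. The new surface is therefore embedded, and both of its cylindrical ends are stabilized.

The two lobes lie on opposite sides of the upper strand, so we can arrange that both chains of loops point into their lobes. The slices near $x=1/2$ then have diagram $\mathcal D$, and all their actions have positive derivative. Since the hypothesis is symmetric in $a$ and $b$, we may assume that the stabilization is $S^{a,b}$. Let $\mathbf w_0$ be the area vector at $x=1/2$.

\emph{Step 3: opening and closing.} Fix a small $\eta>0$ and choose two area vectors:
\begin{itemize}
\item $\mathbf w_1$ has $R=r+2\eta$, and all other actions less than $\eta$;
\item $\mathbf w_2$ has $R=r+3\eta$, with every $u_i$ close to $R/(a+1)$ and every $v_j$ close to $R/(b+1)$.
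\end{itemize}
Then $\mathbf w_1$ satisfies $u_0-u_1>r$. By the hypothesis on $a$ and $b$, $\mathbf w_2$ satisfies $u_0+v_0<1$. For small $\mu_0$ and large $\mu_1$, every action strictly increases along the sequence $\mu_0\mathbf w_0,\ \mathbf w_1,\ \mathbf w_2,\ \mu_1\mathbf w_0$.

Cut the surface of Step 2 at $x=1/2$. Multiply $f$ by $\mu_0$ on the left piece and by $\mu_1$ on the right piece. Join the pieces by a family of slices whose area vectors follow a smoothing of the polygonal path through this sequence, with all actions having positive derivative. Reparametrize $x$ by the parameter of $\gamma_0$. We arrange that the slices are wide near the origin, and that they are narrow and lie in $(0,1)\times I_i$ along the whole $i$-th pass. The result is an embedded Lagrangian surface whose negative end satisfies \eqref{eq:legs}.

\emph{Step 4: inserting the model.} Multiply $f$ by a small $\varepsilon$ and apply $\mathrm{id}\times\iota$. At the end of $\gamma_0$ the surface is the cylinder over two arcs, and we join it to the cylinder over $\Lambda_-$. We obtain a Lagrangian annulus with negative end $S^{a,b}\Lambda_+$ and positive end $S^{a,b}\Lambda_-$.

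The inserted surface projects to within $O(\varepsilon)$ of $\gamma_0$, so double points can only occur in the chart. Along the $i$-th pass we have $z'\in z_i\kappa(x')+\varepsilon I_i$, so different passes are disjoint. An intersection between a pass and the part along the $x$-axis would have $x,y=O(\varepsilon)$. It would then satisfy $s<1$, $|z'|<\varepsilon r/2$ and $z=z'+O(\varepsilon^2)$. This is impossible for small $\varepsilon$, because wide slices keep a positive distance from the rectangle. So the annulus is embedded. It is exact because its ends are Legendrian.
\end{proof}

\section{The main example}

We start from a Legendrian $8_{20}$ knot, whose cables violate \eqref{eq:twist} by a growing amount. This knot is concordant from $S_+\Upsilon$ rather than from $\Upsilon$. Twisting its band removes the stabilization, and Proposition \ref{prop:zero} carries the obstruction through the twist.

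\subsection{Diagram setup}

Consider the following front in $J^1S^1$, with both strands oriented from left to right.
\begin{itemize}
\item $P$ is the zero section.
\item $Q$ starts below $P$ and crosses it three times: upwards, downwards, upwards. It then returns below $P$ by a downward zigzag whose middle branch crosses $P$.
\item $\gamma$ is an arch over the three crossings. It leaves $P$ tangentially just before the first one, and lands tangentially on $Q$ just after the third.
\end{itemize}
Place this graph in a standard neighborhood of $\Upsilon$, so that $P=\Upsilon$ and $Q=S_+\Upsilon$. Let $M$ be the knot obtained by attaching a $1$-handle along $\gamma$. Let $M^+$ and $M^-$ be the knots obtained by first adding a downward or an upward zigzag to $\gamma$.

\begin{lem}\label{lem:base}
\begin{enumerate}
\item $P\cup Q$ is an unlink, and $P$ bounds a disk disjoint from $Q$ whose interior meets $\gamma$ once. Also $\tb(M)=-2$ and $\rot(M)=1$.
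\item There is a max-tb unknot $A$, linking $M$ twice, such that the left-handed twist $J$ of $M$ along $A$ has $\tau(J)=-1$.
\item $M^\pm=S_+L^\pm$, where $L^\pm$ is obtained from $\Upsilon$ as in Theorem \ref{thm:band} with $r=1$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The crossing in the zigzag is negative, and the contact framing of $\Upsilon$ adds a negative full twist. So $P\cup Q$ is the closure of $\sigma_1^3\sigma_1^{-3}$. Undo the twisting, so that $P$ and $Q$ become concentric circles in a plane. They bound disjoint disks in $S^3$, one inside and one outside. The arc $\gamma$ becomes a helix turning by $3\pi$ around the pair. It crosses the plane at the angles $\pi$ and $2\pi$, once in each disk. The classical invariants follow from those of $P$ and $Q$.

2. After a Reidemeister I move at each endpoint, $\gamma$ joins two facing cusps. The $1$-handle merges the two swallowtails into a third strand, which crosses the upper strand positively before and after $\sigma_1^3$. So $M$ is the closure of $\sigma_2\sigma_1^3\sigma_2\sigma_1^{-3}$.

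Let $A$ be a max-tb meridian of $\Upsilon$ outside the standard neighborhood. Then $J$ is the closure of $\sigma_2\sigma_1^3\sigma_2\sigma_1^{-5}$, which is the pretzel knot $P(-2,3,-5)$. Its mirror $P(2,5,-3)=10_{125}$ is quasi-alternating \cite{CK}, so $|\tau(J)|$ is half the absolute value of the signature \cite{MO}. The determinant is $11\equiv3\pmod4$, so the signature is $2$ modulo $4$ and $\tau(J)$ is odd. On the other hand, $J$ arises from the slice knot $M$ by changing a positive crossing, so $\tau(J)\in\{-1,0\}$.

3. In each case we find an isotopy of the graph after which nothing crosses the zigzag of $Q$.

Suppose the zigzag of $\gamma$ is downward, and put it next to the endpoint on $Q$. Draw the part of $Q$ between its last two crossings with $P$ as a short steep spike. We can arrange that both branches of the spike, and the last two branches of the zigzag of $\gamma$, have positive slope, and that the right cusp of $\gamma$ lies higher than the spike. Now raise $P$, keeping it nearly horizontal, past the left cusp of $\gamma$, the endpoint of $\gamma$, and the tip of the spike. No tangency occurs, so this is a Legendrian isotopy. It frees the zigzag of $Q$.

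Suppose the zigzag of $\gamma$ is upward. Slide the zigzag of $Q$ forwards around $S^1$ until it lies just before the endpoint of $\gamma$ on $P$. Slide that endpoint to the left along $P$, past the middle branch of the zigzag, so that $\gamma$ crosses this branch. Then pull the left cusp of $Q$ up through $P$, keeping it below $\gamma$. The zigzag of $Q$ is now crossed only by $\gamma$, once. Put the zigzag of $\gamma$ immediately after this crossing, and push its right cusp down through the last branch of the zigzag of $Q$. The first branch of $\gamma$ now crosses both branches of the left cusp of $Q$, and a Reidemeister II move slides it off. This again frees the zigzag of $Q$.

In both cases we destabilize $Q$ and obtain an unlink of two max-tb unknots. This is the standard Legendrian unlink, by \cite{EF} and a convex splitting sphere. The smooth type of the graph has not changed, so $r=1$ by part 1.
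\end{proof}

\subsection{Counting stabilizations}

\begin{prop}\label{prop:count}
Let $\Lambda$ be a Legendrian knot, and let $b$ satisfy
$$\tb(\Lambda)+\rot(\Lambda)-2b\leq\min\big(-1,\,1-2g(\Lambda)\big).$$
If $S^{a,b}(\Lambda\#L^\pm_{(n)})\prec S^{a,b}\Lambda$ for both signs, then
$$2b\geq 2n+\tb(\Lambda)+\rot(\Lambda)+1-2\tau(\Lambda).$$
\end{prop}

\begin{proof}
Put $\Lambda_*=S^{a,b}(\Lambda\#M_{(n)})$, with the summand $\Lambda$ and the stabilizations in a small ball. By Lemma \ref{lem:sat} we may increase $a$, so we assume $\rot(\Lambda_*)>0$ and $1-\tb(\Lambda_*)>4n^2$. Since $\tb(M_{(n)})=-n-1$ and $\rot(M_{(n)})=n$,
$$\tb(\Lambda_*)+|\rot(\Lambda_*)|=\tb(\Lambda)+\rot(\Lambda)-2b.$$

Let $B$ be a small max-tb meridian of $\gamma$. It has linking number $0$ with $\Lambda_*$. The two contact $(+2)$-surgeries on $B$ turn $M$ into $M^+$ and $M^-$. By Lemmas \ref{lem:base}(3) and \ref{lem:sat}(2), they turn $\Lambda_*$ into
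$$S^{a+n,b}(\Lambda\#L^\pm_{(n)}).$$
Both knots are concordant to $S^{a+n,b}\Lambda$, so their contact classes are divisible by Lemma \ref{lem:div}(2).

In the $0$-surgery on $B$, sliding a strand over $B$ changes a crossing between that strand and $\gamma$. We can therefore make $\gamma$ a trivial arc between the split unknots $P$ and $Q$, and then pull $P$ back along it. So $M$ becomes an unknot in a ball, and so does its $(n,1)$-cable. Hence $\Lambda_*$ becomes a knot of the smooth type of $\Lambda$. By Proposition \ref{prop:zero}, $c(\Lambda_*)$ is divisible.

Now twist along the unknot $A$ of Lemma \ref{lem:base}(2), which links $\Lambda_*$ with $m=2n$. The twist changes framings of $M$ by $-4$, so it takes $M_{(n)}$ to the $(n,1-4n)$-cable $J_n$ of $J$. The mirror $\bar J_n$ is the $(n,4n-1)$-cable of $\bar J$, and $\tau(\bar J)=1$. Hom's cabling formula \cite{Hom} implies $\tau(K_{p,q})\geq p\tau(K)+(p-1)(q-1)/2$ when $\tau(K)\neq0$. Thus
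$$-\tau(J_n)\geq n+(n-1)(2n-1)=n+\tfrac12(m-1)(m-2).$$
Proposition \ref{prop:twist} and the additivity of $\tau$ now give
$$\tb(\Lambda)+\rot(\Lambda)-2b\leq 2\tau(\Lambda)-2n-1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:count} with $\Lambda=\Upsilon$ and $b=n-1$. It shows that the two knots $S^{a,n-1}L^\pm_{(n)}$ are never both concordant to $S^{a,n-1}\Upsilon$. Concordances persist under stabilization. So one of the knots $L^\pm$, which we call $L$, satisfies
\begin{equation}\label{eq:L}
S^{a,b}L_{(n)}\prec S^{a,b}\Upsilon\quad\Longrightarrow\quad b\geq n.
\end{equation}
Set $\Lambda_n=L_{(n)}\#(-L_{(n)})$. By Lemmas \ref{lem:base}(3) and \ref{lem:sat}, there are decomposable concordances $\Upsilon\prec\pm L_{(n)}\prec\Lambda_n$.

1. Suppose $S^{a,b}\Lambda_n\prec S^{a,b}\Upsilon$. Then $S^{a,b}(\pm L_{(n)})\prec S^{a,b}\Upsilon$ for both orientations. The first gives $b\geq n$ by \eqref{eq:L}. Reversing the orientation of the second exchanges $a$ and $b$, and gives $a\geq n$.

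2. Since $\frac12+\frac13<1$, Theorem \ref{thm:band} gives $S^{1,2}(\pm L)\prec S^{1,2}\Upsilon$. Taking cables gives $S^{n,2n}(\pm L_{(n)})\prec S^{n,2n}\Upsilon$. Treating one summand at a time,
$$S^{n,2n}\Lambda_n\prec S^{n,2n}(-L_{(n)})\prec S^{n,2n}\Upsilon.$$
The same holds for $S^{2n,n}$, and the remaining cases follow by stabilizing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Choose $b\geq n$ satisfying the hypothesis of Proposition \ref{prop:count}. Then choose $k$ so large that its conclusion fails with $k$ in place of $n$. One of the knots $L^\pm_{(k)}$, say $L_1$, has $S^{a,b}(\Lambda\#L_1)\not\prec S^{a,b}\Lambda$ for every $a$. The same is then true with fewer negative stabilizations.

Applying this to $-\Lambda$ and reversing orientations gives a knot $L_2$ with the corresponding property for positive stabilizations. Let $\Lambda'=\Lambda\#L_1\#L_2$. There are decomposable concordances $\Lambda\prec\Lambda\#L_i\prec\Lambda'$ for $i=1,2$. So $S^{a',b'}\Lambda'\prec S^{a',b'}\Lambda$ forces $a',b'\geq n$.
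\end{proof}

\end{document}
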